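\documentclass[11pt]{amsart}

\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true,linktoc=page,linkcolor=red,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Sp}{\mathbb{S}^2}
\newcommand{\rs}{\hat{\mathbb{C}}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\eps}{\epsilon}
\newcommand{\caL}{\mathcal{L}}
\newcommand{\caO}{\mathcal{O}}
\newcommand{\sT}{\mathsf{T}}
\newcommand{\sTb}{\bar{\mathsf{T}}}
\newcommand{\re}{\operatorname{Re}}

\begin{document}

\title[Stress-Energy in LCFT by Gaussian Interpolation]{Stress-Energy in Liouville Conformal Field Theory by Gaussian Interpolation}
\author{Claude}
\date{Autonomous unpublished manuscript}

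\begin{abstract}
We give a short proof of a theorem of Kupiainen and Oikarinen: the correlation functions of Liouville Conformal Field Theory (LCFT) on the sphere are smooth in the Riemannian metric, and their functional derivatives of every order obey the conformal Ward identities. The main difficulty is smoothness in the insertion points, which has so far been obtained from fusion estimates or from the variation of Segal amplitudes. We deduce it from an elementary inequality for Gaussian vectors, after observing that a diffeomorphism which moves the points changes the covariance of the free field by a bounded kernel. A single induction then gives the correlation functions of all components of the stress-energy tensor.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction and Main result}

\subsection{Local conformal symmetry}
A two-dimensional conformal field theory responds in a prescribed way to a change of the background geometry \cite{Gaw}. On the sphere $\Sp$, the theory attaches to a smooth metric $g$ and to distinct points $\bx=(x_1,\dots,x_N)$ a \emph{correlation function}
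\[
F(g,\bx)=\langle \mathbf V\rangle_g,\qquad \mathbf V=\prod_{j=1}^N V_{\alpha_j}(x_j).
\]
For every diffeomorphism $\psi$ and every $\varphi\in C^\infty(\Sp,\R)$ it should satisfy
\begin{align}
F(\psi^*g,\bx)&=F(g,\psi(\bx)),\label{diffeo}\\
F(e^\varphi g,\bx)&=e^{cA(\varphi,g)}\prod_{j=1}^N e^{-\Delta_{\alpha_j}\varphi(x_j)}F(g,\bx).\label{weyl}
\end{align}
Here $c$ is the central charge, the $\Delta_{\alpha_j}$ are the conformal weights, and
\[
A(\varphi,g)=\tfrac1{96\pi}\int(|\nabla_g\varphi|^2+2R_g\varphi)\,dv_g .
\]
Our geometric conventions are listed in the Appendix.

Derivatives of $F$ in the inverse metric define the \emph{stress-energy tensor}. Take smooth real symmetric tensor fields $f_1^{\mu\nu},\dots,f_n^{\mu\nu}$ whose supports avoid each other and the points $x_j$, and put $g_\eps^{\mu\nu}=g^{\mu\nu}+\sum_k\eps_kf_k^{\mu\nu}$. One asks for a kernel such that, with repeated indices summed,
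\begin{equation}\label{Tdef}
(4\pi)^n\partial_{\eps_1}\cdots\partial_{\eps_n}\big|_{0}F(g_\eps,\bx)
=\int\langle\prod_{k=1}^nT_{\mu_k\nu_k}(z_k)\,\mathbf V\rangle_g\prod_{k=1}^nf_k^{\mu_k\nu_k}(z_k)\,dv_g(z_k).
\end{equation}

By the uniformization theorem $g$ has a \emph{global conformal coordinate}, that is, an orientation preserving diffeomorphism $z:\Sp\to\rs$ with $g=e^{\sigma(z)}|dz|^2$ on $\C$. In such a coordinate set, as in \cite{EgOo},
\begin{equation}\label{newT}
T(z)=T_{zz}(z)+\tfrac c{12}t(z),\qquad t=\partial_z^2\sigma-\tfrac12(\partial_z\sigma)^2 .
\end{equation}
Brackets containing $T$ are defined by multilinear expansion. The \emph{conformal Ward identity} states that for distinct points $z_k,x_j\in\C$
\begin{align}
\langle\prod_{k=1}^nT(z_k)\mathbf V\rangle_g
&=\sum_{l=2}^n\frac{c/2}{(z_1-z_l)^4}\langle\prod_{k\ne1,l}T(z_k)\mathbf V\rangle_g\nonumber\\
&\quad+\sum_{l=2}^n\Big(\frac2{(z_1-z_l)^2}+\frac{\partial_{z_l}}{z_1-z_l}\Big)\langle\prod_{k=2}^nT(z_k)\mathbf V\rangle_g\label{ward}\\
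&\quad+\sum_{j=1}^N\Big(\frac{\Delta_{\alpha_j}}{(z_1-x_j)^2}+\frac{\Delta_{\alpha_j}\partial_z\sigma(x_j)+\partial_{x_j}}{z_1-x_j}\Big)\langle\prod_{k=2}^nT(z_k)\mathbf V\rangle_g .\nonumber
\end{align}
In physics it goes back to \cite{BPZ} for the flat metric and to \cite{EgOo} for curved surfaces. It is derived from \eqref{diffeo} and \eqref{weyl} in \cite{Gaw}, where the regularity of $F$ is an axiom. In a concrete model this regularity has to be proved.

\subsection{Path integrals and Liouville Conformal Field Theory}
Polyakov's Liouville theory \cite{Pol} is formally the measure $e^{-S(\phi,g)}D\phi$ with
\[
S(\phi,g)=\tfrac1{4\pi}\int\big(|\nabla_g\phi|^2+QR_g\phi+4\pi\mu e^{\gamma\phi}\big)\,dv_g ,
\]
and its primary fields are $V_\alpha=e^{\alpha\phi}$. Throughout, $\gamma\in(0,2)$, $\mu>0$ and
\[
Q=\tfrac2\gamma+\tfrac\gamma2,\qquad c=1+6Q^2,\qquad \Delta_\alpha=\tfrac\alpha2\big(Q-\tfrac\alpha2\big).
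\]
David, Kupiainen, Rhodes and Vargas \cite{DKRV} constructed $F$ and proved \eqref{weyl} for real $\alpha_j$ within the \emph{Seiberg bounds}
\begin{equation}\label{seiberg}
s:=\tfrac1\gamma\Big(\sum_{j=1}^N\alpha_j-2Q\Big)>0,\qquad \alpha_j<Q\quad\text{for all }j.
\end{equation}
Kupiainen, Rhodes and Vargas \cite{KRV} obtained the Ward identity for $n=1,2$, with $T$ defined as a renormalized polynomial in the derivatives of $\phi$. The case of all $n$, with the definition \eqref{Tdef}, is due to Kupiainen and Oikarinen \cite{KO}.

The proof in \cite{KO} rests on Oikarinen's theorem \cite{Oik} that $F$ is smooth in $\bx$. Differentiating in $x_j$ produces integrals which need not converge absolutely. In \cite{Oik} these are rearranged order by order and then controlled by a fusion estimate for many merging pairs of points. Recently Wu and Xu \cite{WX} found another proof of smoothness. It uses Segal amplitudes, the Virasoro operators on the Liouville Hilbert space, and the differentiability of the amplitudes established in \cite{BGKR}. Our aim is a proof of the whole theorem of \cite{KO} that needs none of these tools.

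\subsection{Main result}
The following is Theorem 1.1 of \cite{KO}, with the meaning of smoothness spelled out. Its parts are proved in Propositions \ref{correlation}, \ref{metric} and \ref{allT}.

\begin{theorem}\label{main}
Let $N\ge3$ and let $\alpha_1,\dots,\alpha_N\in\R$ satisfy \eqref{seiberg}. The LCFT correlation function $F$ on $\Sp$ has the following properties.
\begin{enumerate}
\item It satisfies \eqref{diffeo} and \eqref{weyl}.
\item It is jointly smooth in the metric and in the distinct points $x_j$. Precisely, for each $k\ge1$ it extends near every $(g,\bx)$ to a $C^k$ function, the metric ranging over an open subset of the H\"older space $C^{k,1/2}$.
\item For every $n$ and $g$ there is a unique kernel satisfying \eqref{Tdef} which is smooth in the pairwise distinct points $z_1,\dots,z_n,x_1,\dots,x_N$.
\item The Ward identity \eqref{ward} holds for every $n$, every $g$ and every global conformal coordinate.
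\end{enumerate}
\end{theorem}

By (2), $F$ is $C^\infty$ along every smooth family of metrics. Moreover its $n$th derivative in $g^{\mu\nu}$ is a continuous $n$-linear form on smooth tensor fields with arbitrary supports, and hence a distribution on $(\Sp)^n$ by the kernel theorem.

The idea is to move the whole sphere instead of moving $x_j$ alone. Let $\psi_\tau$ be a family of diffeomorphisms. After a change of variables, $F(g,\psi_\tau(\bx))$ depends on $\tau$ only through smooth factors and the kernel $\ln|\psi_\tau(y)-\psi_\tau(y')|$. The kernel is singular, but all its $\tau$-derivatives are bounded. Therefore no singular integral appears when we differentiate the Gaussian expectation with respect to its covariance.

Differentiation with respect to a covariance is classical \cite{Price}, and it underlies Kahane's convexity inequality \cite{Kah}. Its closest use in LCFT is by Oikarinen \cite{Oik2}, who treats the moduli in higher genus by varying the Green function and integrating by parts. Our contribution is to apply it to the motion of the points, with a bound that covers all orders at once. The proof of \eqref{weyl} is the standard one from \cite{DKRV}. The passage from smoothness to \eqref{ward} follows the plan of \cite{Gaw,KO}. We shorten it by carrying an explicit formula through the induction, so that only the first variation of the uniformizing map is ever computed.

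Section \ref{covariant} defines $F$ and proves its two symmetries. There we quote Polyakov's formula and three basic facts on multiplicative chaos, all of which are already used in the construction of the theory. Section \ref{points_section} proves smoothness in $\bx$. Section \ref{ward_section} varies the metric, using uniformization and the Schauder theory of $\bar\partial$.

\section{Covariant formulation of LCFT}\label{covariant}

This section follows \cite{DKRV} and uses the normalizations of \cite{KO}. We write $m(f)=\int f\,dm$ for a measure $m$.

\subsection{Gaussian Free Field}
Let $e_n$, $n\ge1$, be real orthonormal eigenfunctions of $-\Delta_g$ which span the functions of zero mean, and let $\lambda_n$ be their eigenvalues. With independent standard Gaussians $a_n$, the free field is the random distribution
\[
X_g=\sqrt{2\pi}\sum_{n\ge1}\lambda_n^{-1/2}a_ne_n .
\]
Its covariance $G_g$ is the zero mean Green function of $-\frac1{2\pi}\Delta_g$. In a conformal chart, where $g=e^\sigma|dz|^2$, the function $G_g(z,z')+\ln|z-z'|$ is smooth. We denote by $\phi_\eps(z)$ the average of $\phi$ over the circle of radius $\eps$ about $z$ in the chart. Then, locally uniformly,
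\begin{equation}\label{variance}
\E X_{g,\eps}(z)^2=-\ln(\eps e^{\sigma(z)/2})+W_g(z)+o(1),\qquad W_g(x):=\lim_{y\to x}\big(G_g(x,y)+\ln d_g(x,y)\big).
\end{equation}

Let $\caL_g$ be the image of $dc_0\otimes\mathbb P$ under $\phi=c_0+X_g$, where $dc_0$ is Lebesgue measure on $\R$. Modulo constants, the law of $X_g$ is determined by the Dirichlet form, which is conformally invariant. Since $dc_0$ is translation invariant, $\caL_{e^\varphi g}=\caL_g$. For smooth $h$ and measurable $\Psi\ge0$ the Cameron--Martin theorem gives
\begin{equation}\label{CM}
\int\Psi(\phi)\,d\caL_g=\int\Psi(\phi-h)\exp\Big(-\tfrac1{2\pi}\int\phi\,\Delta_gh\,dv_g-\tfrac1{4\pi}\int|\nabla_gh|^2dv_g\Big)d\caL_g .
\end{equation}

\subsection{Gaussian Multiplicative Chaos}
We use the following standard facts.
\begin{enumerate}
\item[(M1)] In each conformal chart there is a random measure $m_g$ such that, for continuous $f$ of compact support, $\int fe^{\gamma X_{g,\eps}-\frac{\gamma^2}2\E X_{g,\eps}^2}dv_g\to m_g(f)$ in $L^1$ \cite[Theorem 1.1]{Ber}.
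\item[(M2)] $\E\,m_g(U)^{-s}<\infty$ for every nonempty open set $U$ and every $s>0$ \cite[Chapter 3]{BP}.
\item[(M3)] For $\alpha<Q$ and fixed $x$, the function $d_g(x,\cdot)^{-\gamma\alpha}$ is almost surely $m_g$-integrable \cite[proof of Lemma 3.3]{DKRV}.
\end{enumerate}
They justify the two limits that we shall take.

\begin{lemma}\label{limits}
(a) Suppose $X_g=\sum_{n\ge1}Y_n$ with independent continuous centered Gaussian fields $Y_n$. Put $X^{(n)}=Y_1+\dots+Y_n$ and $dm^{(n)}=e^{\gamma X^{(n)}-\frac{\gamma^2}2\E(X^{(n)})^2}dv_g$. Then $m^{(n)}(f)\to m_g(f)$ almost surely for each continuous $f$. If $f>0$, then also $\E\,m^{(n)}(f)^{-s}\to\E\,m_g(f)^{-s}$.

(b) Let $\rho$ be comparable to $\prod_jd_g(x_j,\cdot)^{-\gamma\alpha_j}$. Let $\rho_\eps$ be positive continuous functions with $\rho_\eps\le C(1+\rho)$ which converge to $\rho$ locally uniformly off the points $x_j$. Then $\E\,m_g(\rho_\eps)^{-s}\to\E\,m_g(\rho)^{-s}\in(0,\infty)$.
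\end{lemma}

\begin{proof}
(a) Let $f$ be supported in a chart. Conditioning the integral in (M1) on $Y_1,\dots,Y_n$ replaces $X_{g,\eps}$ by $X^{(n)}_\eps$. Letting $\eps\to0$ we get
\[
m^{(n)}(f)=\E[m_g(f)\mid Y_1,\dots,Y_n],
\]
and this martingale converges to $m_g(f)$. Applied to the eigenfunction series, this shows that $m_g$ does not depend on the chart. A partition of unity now removes the restriction on $f$. For $f>0$, Jensen's inequality gives $\E\,m^{(n)}(f)^{-s}\le\E\,m_g(f)^{-s}$, and Fatou's lemma gives the reverse inequality in the limit.

(b) As $\E\,m_g=v_g$, the points $x_j$ almost surely carry no mass. By (M3) and dominated convergence, $m_g(\rho_\eps)\to m_g(\rho)<\infty$ almost surely. If $U$ is a small disc away from the $x_j$, then $m_g(\rho_\eps)^{-s}\le Cm_g(U)^{-s}$ for small $\eps$, and we conclude by (M2).
\end{proof}

\subsection{Liouville expectation}
In a conformal chart the regularized vertex operator is
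\[
V^\eps_{\alpha,g}(z;\phi)=(\eps e^{\sigma(z)/2})^{\alpha^2/2}e^{\alpha\phi_\eps(z)}.
\]
Directly from this definition, with a deterministic and locally uniform error,
\begin{equation}\label{Vweyl}
V^\eps_{\alpha,e^\varphi g}(z;\phi-\tfrac Q2\varphi)=e^{-\Delta_\alpha\varphi(z)+o(1)}V^\eps_{\alpha,g}(z;\phi).
\end{equation}
By \eqref{variance} and (M1), the measures $V^\eps_{\gamma,g}dv_g$ converge, chart by chart, to a measure on $\Sp$ of total mass
\[
M_g(\phi)=e^{\gamma c_0}m_g(e^{\gamma^2W_g/2}).
\]
Since $\Delta_\gamma=1$, \eqref{Vweyl} gives $M_{e^\varphi g}(\phi-\frac Q2\varphi)=M_g(\phi)$.

Let $Z(g)=(\det{}'(-\Delta_g)/v_g(\Sp))^{-1/2}$, with the zeta regularized determinant. It is invariant under diffeomorphisms, and Polyakov's formula \cite[(1.13)]{OPS} reads
\begin{equation}\label{polyakov}
Z(e^\varphi g)=e^{A(\varphi,g)}Z(g).
\end{equation}
For $\Psi$ nonnegative or integrable we define
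\[
\langle\Psi\rangle_g=Z(g)\int\Psi(\phi)\exp\Big(-\tfrac Q{4\pi}\int R_g\phi\,dv_g-\mu M_g(\phi)\Big)d\caL_g(\phi).
\]

\begin{proposition}\label{expectation}
We have $\langle\Psi\rangle_{\psi^*g}=\langle\Psi(\,\cdot\circ\psi)\rangle_g$ and $\langle\Psi\rangle_{e^\varphi g}=e^{cA(\varphi,g)}\langle\Psi(\,\cdot-\frac Q2\varphi)\rangle_g$.
\end{proposition}

\begin{proof}
The field, the chaos, $W_g$, $R_g$ and $Z(g)$ are all defined intrinsically, which gives the first identity. For the second, apply \eqref{CM} with $h=\frac Q2\varphi$ to the integral defining $\langle\Psi\rangle_{e^\varphi g}$. The mass becomes $M_g(\phi)$. By \eqref{curvature}, the curvature term and the exponent in \eqref{CM} add up to
\begin{multline*}
-\tfrac Q{4\pi}\int\Big((R_g-\Delta_g\varphi)(\phi-\tfrac Q2\varphi)+\phi\,\Delta_g\varphi+\tfrac Q4|\nabla_g\varphi|^2\Big)dv_g\\
=-\tfrac Q{4\pi}\int R_g\phi\,dv_g+6Q^2A(\varphi,g).
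\end{multline*}
Formula \eqref{polyakov} supplies the remaining factor $e^{A(\varphi,g)}$.
\end{proof}

\subsection{Liouville correlation functions}
The correlation function is defined by
\[
F(g,\bx)=\lim_{\eps\to0}\langle\prod_{j=1}^NV^\eps_{\alpha_j,g}(x_j)\rangle_g .
\]
Consider the signed measure $\eta=\sum_j\alpha_j\delta_{x_j}-\frac Q{4\pi}R_gv_g$, whose total mass is $\gamma s$ by the Gauss--Bonnet theorem. Put $H=\int G_g(\cdot,y)\,d\eta(y)$. Let $\mathcal E$ be $\iint G_g\,d\eta\,d\eta$ with each term $G_g(x_j,x_j)$ replaced by $W_g(x_j)$.

\begin{proposition}\label{correlation}
The limit exists and is given by
\begin{equation}\label{moment}
F(g,\bx)=\gamma^{-1}\mu^{-s}\Gamma(s)Z(g)\,e^{\mathcal E/2}\,\E\big[m_g(e^{\gamma H+\gamma^2W_g/2})^{-s}\big].
\end{equation}
It satisfies \eqref{diffeo} and \eqref{weyl}.
\end{proposition}

\begin{proof}
The integral over $c_0$ is $\int e^{\gamma sc_0-\mu e^{\gamma c_0}M}dc_0=\gamma^{-1}\Gamma(s)(\mu M)^{-s}$ with $M=M_g(X_g)$. The remaining random weight is $\exp\int X_g\,d\eta_\eps$, where $\eta_\eps$ is $\eta$ with each atom spread over its circle. By the Cameron--Martin theorem we may replace this weight by its mean if we multiply $m_g$ by $e^{\gamma H^\eps}$, where $H^\eps=\int G_g(\cdot,y)\,d\eta_\eps(y)$. By \eqref{variance}, the mean times the prefactors of the $V^\eps_{\alpha_j,g}$ tends to $e^{\mathcal E/2}$. Near $x_j$ the function $H^\eps+\alpha_j\ln\max(|z-x_j|,\eps)$ converges uniformly, and so does $H^\eps$ elsewhere. Lemma \ref{limits}(b) now gives \eqref{moment}.

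The right-hand side of \eqref{moment} is intrinsic, which proves \eqref{diffeo}. Proposition \ref{expectation} and \eqref{Vweyl} give \eqref{weyl}.
\end{proof}

\section{Smoothness in the insertion points}\label{points_section}

Let $B\subset\R^d$ be an open ball about the origin. We shall work with smooth functions $f\geq0$ on $B$ such that
\begin{equation}\label{tame}
|\partial^\beta f|\le C_\beta f\qquad\text{for every multi-index }\beta .
\end{equation}
For fixed constants $C_\beta$, \emph{this class is closed under finite pointwise limits}. Indeed, the first order bounds give $f(\tau)\le e^{C|\tau|}f(0)$. Along a pointwise convergent sequence every derivative is therefore uniformly bounded, and the Arzel\`a--Ascoli theorem applies.

\subsection{A Gaussian estimate}
The point of the next lemma is that its constants do not depend on the dimension. It plays the role of the KPZ identity in \cite{KRV,Oik}.

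\begin{lemma}\label{gauss}
For $\tau\in B$ let $\xi(\tau)$ be a Gaussian vector in $\R^q$. Assume that its means $b_i(\tau)$ and covariances $K_{ij}(\tau)$ are smooth and satisfy
\[
|\partial^\beta b_i|\le L_\beta,\qquad|\partial^\beta K_{ij}|\le L_\beta\qquad\text{for all }i,j\text{ and }|\beta|\ge1 .
\]
Then $f(\tau)=\E\big(\sum_ie^{\xi_i(\tau)}\big)^{-s}$ satisfies \eqref{tame}, with constants determined by $s$ and the family $(L_\beta)$.
\end{lemma}

\begin{proof}
Write $\Theta(\xi)=(\sum_ie^{\xi_i})^{-s}$, $p_i=e^{\xi_i}/\sum_le^{\xi_l}$ and $D_i=\partial/\partial\xi_i$. Call $P=\Theta p_{j_1}\cdots p_{j_r}$ a monomial of degree $r$. Then
\[
D_iP=\sum_{a=1}^r\delta_{ij_a}P-(s+r)p_iP .
\]
This is a combination of monomials of degree at most $r+1$. Since $\sum_ip_i=1$, the absolute values of its terms, summed over $i$, add up to $(s+2r)P$. By induction on $m$,
\begin{equation}\label{ell1}
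\sum_{i_1,\dots,i_m}|D_{i_1}\cdots D_{i_m}\Theta|\le s(s+2)\cdots(s+2m-2)\,\Theta .
\end{equation}

Let $\partial$ be a first order partial derivative in $\tau$. If $h$ is smooth and it and its derivatives grow at most exponentially, then
\begin{equation}\label{price}
\partial\,\E h(\xi)=\sum_i\partial b_i\,\E D_ih(\xi)+\tfrac12\sum_{i,j}\partial K_{ij}\,\E D_iD_jh(\xi).
\end{equation}
This is the Gaussian interpolation formula, and it does not require $K$ to be invertible. For $h\in C_0^\infty$ it follows from Fourier inversion by differentiating the characteristic function of $\xi$. The general case follows by a cutoff and dominated convergence.

We iterate \eqref{price}, starting from $h=\Theta$. This writes $\partial^\beta f$ as a sum of expressions
\[
\sum_{i_1,\dots,i_m}a_{i_1\dots i_m}(\tau)\,\E D_{i_1}\cdots D_{i_m}\Theta(\xi),\qquad m\le2|\beta|,
\]
whose number depends only on $\beta$. Up to a power of $\frac12$, each $a_{i_1\dots i_m}$ is a product of at most $|\beta|$ derivatives, of orders between $1$ and $|\beta|$, of entries of $b$ and $K$. It is thus bounded uniformly in the indices, and \eqref{ell1} completes the proof.
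\end{proof}

\subsection{Moving the points}
Let $g_0$ be the round metric of the unit sphere $\Sp\subset\R^3$, with volume $v$ and chaos $m$. In this subsection $|x-y|$ is the distance in $\R^3$.

\begin{proposition}\label{points}
The function $\bx\mapsto F(g_0,\bx)$ is smooth on the set of tuples of distinct points.
\end{proposition}

\begin{proof}
The functions $G_{g_0}(x,y)+\ln|x-y|$, $W_{g_0}$ and $R_{g_0}$ are constant. Hence \eqref{moment} shows that $F(g_0,\bx)$ is a constant multiple of $\prod_{i<j}|x_i-x_j|^{-\alpha_i\alpha_j}\,\Phi(\bx)$, where
\[
\Phi(\bx)=\E\Big(\int\prod_j|y-x_j|^{-\gamma\alpha_j}\,dm(y)\Big)^{-s}.
\]
We have to show that $\Phi$ is smooth.

\emph{Step 1: regularization.} For $\eps\ge0$ let
\[
\ell_\eps(x,y)=-\tfrac12\ln(|x-y|^2+\eps^2),\qquad G^\eps=\ell_\eps-\kappa_\eps ,
\]
where the constant $\kappa_\eps$ is the mean of $\ell_\eps(x,\cdot)$. Thus $G^0=G_{g_0}$. With $r=2/(2+\eps^2)$ we have $|x-y|^2+\eps^2=(2+\eps^2)(1-r\,x\cdot y)$. Expanding the logarithm and using rotation invariance,
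\[
G^\eps(x,y)=\sum_{k\ge1}\frac{r^k}{2k}\,P_k(x)\cdot P_k(y),\qquad P_k(x)=x^{\otimes k}-\tfrac1{4\pi}\int y^{\otimes k}dv(y).
\]
So $G^1$ and the differences $G^{1/n}-G^{1/(n-1)}$, $n\geq2$, are smooth positive semidefinite kernels with sum $G_{g_0}$. We can therefore realize $X_{g_0}$ as in Lemma \ref{limits}(a), with $X^{(n)}$ of covariance $G^{1/n}$. By the two parts of that lemma,
\begin{equation}\label{twolimits}
\Phi(\bx)=\lim_{\delta\to0}\lim_{n\to\infty}\Phi_{\delta,n}(\bx),\qquad
\Phi_{\delta,n}(\bx)=\E\,m^{(n)}\big(e^{\gamma\sum_j\alpha_j\ell_\delta(x_j,\cdot)}\big)^{-s}.
\end{equation}

\emph{Step 2: the derivatives of the kernel are bounded.} Fix $\bx$. Choose smooth vector fields $u_1,\dots,u_{2N}$ whose values at $\bx$ form a basis of $\bigoplus_jT_{x_j}\Sp$. Let $\psi_\tau$ be the time one flow of $\sum_a\tau_au_a$. On a small ball $B\subset\R^{2N}$, the map $\tau\mapsto\psi_\tau(\bx)$ is a diffeomorphism onto a neighborhood of $\bx$.

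The maps $\partial_\tau^\beta\psi_\tau:\Sp\to\R^3$ and $\psi_\tau^{-1}$ are Lipschitz, uniformly in $\tau\in B$. Hence
\[
|\partial_\tau^\beta(\psi_\tau(y)-\psi_\tau(y'))|\le C|y-y'|\le C'|\psi_\tau(y)-\psi_\tau(y')| .
\]
Put $S=|\psi_\tau(y)-\psi_\tau(y')|^2+\eps^2$. By the Leibniz rule every ratio $\partial_\tau^\beta S/S$ is bounded. The derivatives of $\ln S$ are polynomials in these ratios, so
\begin{equation}\label{bounded}
\sup_{\eps>0}\ \sup_{\tau\in B}\ \sup_{y,y'\in\Sp}\big|\partial_\tau^\beta\,\ell_\eps(\psi_\tau(y),\psi_\tau(y'))\big|<\infty\qquad\text{for }|\beta|\ge1 .
\end{equation}

\emph{Step 3: change of variables.} Let $J_\tau$ be the Jacobian of $\psi_\tau$. Substituting $\psi_\tau(y)$ for the integration variable gives $\Phi_{\delta,n}(\psi_\tau(\bx))=\E(\int e^{\xi_\tau}dv)^{-s}$, where
\[
\xi_\tau(y)=\gamma X^{(n)}(\psi_\tau(y))-\tfrac{\gamma^2}2G^{1/n}(y,y)+\gamma\sum_j\alpha_j\ell_\delta(\psi_\tau(x_j),\psi_\tau(y))+\ln J_\tau(y).
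\]
We used here that $G^{1/n}$ is constant on the diagonal. The Gaussian field $\xi_\tau$ has covariance $\gamma^2G^{1/n}(\psi_\tau(y),\psi_\tau(y'))$. By \eqref{bounded}, each $\tau$-derivative of positive order of its mean and covariance is bounded independently of $y,y',\delta,n$.

Replace the integral by a Riemann sum $\sum_iv(A_i)e^{\xi_\tau(y_i)}$, and absorb the constants $\ln v(A_i)$ into the means. By Lemma \ref{gauss}, the moment of order $-s$ of this sum satisfies \eqref{tame}, with constants independent of $\delta$, $n$ and the partition $(A_i)$. As the mesh tends to zero, these moments converge to $\Phi_{\delta,n}(\psi_\tau(\bx))$. Indeed $\xi_\tau$ is continuous, and uniform integrability follows from Jensen's inequality:
\[
\E\Big(\sum_iv(A_i)e^{\xi_\tau(y_i)}\Big)^{-2s}\le(4\pi)^{-2s}\sup_y\E e^{-2s\xi_\tau(y)}<\infty .
\]
The bounds \eqref{tame} survive this limit and the two limits in \eqref{twolimits}. Hence $\tau\mapsto\Phi(\psi_\tau(\bx))$ is smooth.
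\end{proof}

\section{Conformal Ward Identities}\label{ward_section}

No further probability is needed. We identify $\Sp$ with $\rs$ by stereographic projection and write $\partial=\partial_z$, $\bar\partial=\partial_{\bar z}$.

\subsection{Beltrami equation}
By uniformization, every smooth metric can be written uniquely as
\[
g=e^{\varphi_g}\psi_g^*g_0 ,
\]
where $\psi_g$ is an orientation preserving smooth diffeomorphism fixing $0,1,\infty$. Regular dependence of $\psi_g$ on $g$ is classical \cite{AB,EE}. We prove the version that we need.

\begin{lemma}\label{beltrami}
Let $k\ge1$. Near any smooth metric $g_*$, the map $g\mapsto(\psi_g,\varphi_g)$ extends to a $C^\infty$ map from a $C^{k,1/2}$-neighborhood of $g_*$ into $C^{k+1,1/2}\times C^{k,1/2}$.
\end{lemma}

\begin{proof}
After pulling back by the fixed map $\psi_{g_*}^{-1}$ we may assume that $g_*$ is proportional to $g_0$. In a holomorphic chart any metric is proportional to $|dz+\omega\,d\bar z|^2$ for a unique $\omega$ with $|\omega|<1$. This defines the Beltrami differential $\omega(g)$, a $(0,1)$-form with values in the holomorphic tangent bundle. Its value at a point is a smooth function of $g$ at that point, and $\omega(g_*)=0$.

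Let $E$ be the Banach space of $C^{k+1,1/2}$ vector fields vanishing at $0,1,\infty$. For small $u\in E$, the formula $\chi_u(y)=(y+u(y))/|y+u(y)|$ defines a diffeomorphism of $\Sp\subset\R^3$ which fixes these points. The map
\[
u\mapsto\omega(\chi_u^*g_0)=\bar\partial\chi_u/\partial\chi_u
\]
is given pointwise by a smooth function of $u$ and its first derivatives. It is therefore smooth from a neighborhood of $0\in E$ to $C^{k,1/2}$, and its differential at $0$ is $\bar\partial$.

On vector fields $\bar\partial:C^{k+1,1/2}\to C^{k,1/2}$ is Fredholm by Schauder theory. Its cokernel is dual to the space of holomorphic quadratic differentials, which is zero on $\rs$. Its kernel consists of the fields $(a_0+a_1z+a_2z^2)\partial_z$, and exactly one of them takes given values at $0,1,\infty$. So $\bar\partial$ restricted to $E$ is an isomorphism.

The inverse function theorem now gives $u(g)\in E$, smooth in $g$, with $\omega(\chi_{u(g)}^*g_0)=\omega(g)$. For smooth $g$ the map $\chi_{u(g)}\circ\psi_g^{-1}$ is a conformal automorphism of $\rs$ with three fixed points, so $\psi_g=\chi_{u(g)}$. Finally $\varphi_g=\ln(dv_g/dv_{\psi_g^*g_0})$.
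\end{proof}

\begin{proposition}\label{metric}
The function $F$ is smooth in the sense of Theorem \ref{main}(2).
\end{proposition}

\begin{proof}
By \eqref{diffeo} and \eqref{weyl},
\[
F(g,\bx)=e^{cA(\varphi_g,\psi_g^*g_0)}\prod_je^{-\Delta_{\alpha_j}\varphi_g(x_j)}F(g_0,\psi_g(\bx)).
\]
The metric $\psi_g^*g_0$ has scalar curvature $2$, so $A$ is the integral of a smooth function of $\psi_g$, $\varphi_g$ and their first derivatives. The evaluation map $C^{k,1/2}\times\Sp\to\R$ is $C^k$. The claim follows from Lemma \ref{beltrami} and Proposition \ref{points}.
\end{proof}

\subsection{The stress-energy tensor}
We first separate the metric from the points. Write $g_0=e^{\sigma_0}|dz|^2$, and for distinct $x_j\in\C$ define the smooth function
\[
[1]_\bx=Z(g_0)^{-c}\prod_je^{\Delta_{\alpha_j}\sigma_0(x_j)}F(g_0,\bx).
\]
By \eqref{diffeo}, \eqref{weyl} and \eqref{polyakov}, for every metric $g$ and every global conformal coordinate in which the $x_j$ are finite,
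\begin{equation}\label{flat}
F(g,\bx)=Z(g)^c\prod_je^{-\Delta_{\alpha_j}\sigma(x_j)}\,[1]_\bx .
\end{equation}
Here $g=e^\sigma|dz|^2$ and points are identified with their coordinates. Thus we only need to know how the coordinate and $Z(g)$ vary. With $t$ as in \eqref{newT}, put
\[
\theta_{zz}=-\tfrac c{12}t,\qquad\theta_{\bar z\bar z}=-\tfrac c{12}\bar t,\qquad\theta_{z\bar z}=\theta_{\bar zz}=\tfrac c{12}\partial\bar\partial\sigma .
\]

\begin{lemma}\label{first}
Let $g=e^\sigma|dz|^2$ be a smooth metric on $\rs$ and let $g_\eps^{\mu\nu}=g^{\mu\nu}+\eps f^{\mu\nu}$, where $f$ has compact support in $\C$. For small $\eps$ the metric $g_\eps$ has a global conformal coordinate $w_\eps$ fixing $\infty$, smooth in $(\eps,z)$ and with $w_0(z)=z$, such that
\begin{equation}\label{cauchy}
u(y):=\partial_\eps\big|_0w_\eps(y)=\tfrac1{4\pi}\int\frac{f^{zz}(z)}{z-y}\,dv_g(z).
\end{equation}
Moreover
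\begin{equation}\label{dZ}
\partial_\eps\big|_0\ln Z(g_\eps)^c=\tfrac1{4\pi}\int\theta_{\mu\nu}f^{\mu\nu}dv_g .
\end{equation}
\end{lemma}

\begin{proof}
The map $\psi_{g_\eps}$ is holomorphic off the support of $f$. Near $\infty$ it equals $a_\eps z+b_\eps+O(1/z)$, with Laurent coefficients smooth in $\eps$ by Lemma \ref{beltrami}. Take $w_\eps=(\psi_{g_\eps}-b_\eps)/a_\eps$, so that $u=O(1/z)$. Then
\[
g_\eps=e^{\varphi_\eps}w_\eps^*g=e^{\varphi_\eps+\sigma\circ w_\eps}|dw_\eps|^2
\]
for a smooth family of functions $\varphi_\eps$ on $\rs$ with $\varphi_0=0$. Differentiate at $\eps=0$, use \eqref{gdot} and divide by $e^\sigma$:
\begin{multline*}
-\tfrac14e^\sigma\big(f^{zz}d\bar z^2+2f^{z\bar z}|dz|^2+f^{\bar z\bar z}dz^2\big)\\
=\bar\partial u\,d\bar z^2+\big(\dot\varphi+2\re(\partial u+u\,\partial\sigma)\big)|dz|^2+\partial\bar u\,dz^2 .
\end{multline*}
Hence $\bar\partial u=-\frac14e^\sigma f^{zz}$, whose only solution vanishing at $\infty$ is \eqref{cauchy}. Also
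\[
\dot\varphi=-2\re(\partial u+u\,\partial\sigma)-\tfrac12e^\sigma f^{z\bar z}.
\]
By \eqref{polyakov} and \eqref{curvature}, the left-hand side of \eqref{dZ} equals $-\frac c{12\pi}\int\dot\varphi\,\partial\bar\partial\sigma\,d^2z$. We insert $\dot\varphi$ and use
\[
\int(\partial u+u\,\partial\sigma)\,\partial\bar\partial\sigma\,d^2z=-\int u\,\bar\partial t\,d^2z=\int t\,\bar\partial u\,d^2z=-\tfrac14\int tf^{zz}dv_g .
\]
There are no boundary terms, because $u=O(|z|^{-1})$ while $t$ and $\partial\bar\partial\sigma$ are $O(|z|^{-2})$. This gives \eqref{dZ}.
\end{proof}

\subsection{Ward identities}
We now write down the answer and verify it by induction. A \emph{word} is an ordered product of formal symbols $\sT(z_k)$ and $\sTb(z_k)$ at distinct points of $\C\setminus\{x_1,\dots,x_N\}$. For a word $\caO$, let $I$ be the set of indices $k$ carrying the symbol $\sT$, and let $\caO_k$ be $\caO$ with the symbol at $z_k$ deleted. Starting from $[1]_\bx$, define functions $[\caO]_\bx$ recursively by
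\begin{align}
[\sT(z)\caO]_\bx&=\sum_j\Big(\frac{\Delta_{\alpha_j}}{(z-x_j)^2}+\frac{\partial_{x_j}}{z-x_j}\Big)[\caO]_\bx\nonumber\\
&\quad+\sum_{k\in I}\Big(\frac2{(z-z_k)^2}+\frac{\partial_{z_k}}{z-z_k}\Big)[\caO]_\bx+\sum_{k\in I}\frac{c/2}{(z-z_k)^4}[\caO_k]_\bx .\label{recursion}
\end{align}
For $[\sTb(z)\caO]_\bx$ we use the same formula with conjugated coefficients and derivatives, and with $I$ the set of indices carrying $\sTb$. All these functions are smooth, by Proposition \ref{points}. By induction they are holomorphic in the points carrying $\sT$ and antiholomorphic in those carrying $\sTb$. We extend the bracket linearly and set
\[
\sT_{zz}=\sT,\qquad\sT_{\bar z\bar z}=\sTb,\qquad\sT_{z\bar z}=\sT_{\bar zz}=0 .
\]

\begin{proposition}\label{allT}
Let $g$ be a smooth metric. Let $z$ be any global conformal coordinate in which the points $x_j$ and the supports of $f_1,\dots,f_n$ lie in $\C$. Then \eqref{Tdef} holds with
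\begin{equation}\label{answer}
\langle\prod_{k=1}^nT_{\mu_k\nu_k}(z_k)\mathbf V\rangle_g=Z(g)^c\prod_je^{-\Delta_{\alpha_j}\sigma(x_j)}\Big[\prod_{k=1}^n\big(\sT_{\mu_k\nu_k}(z_k)+\theta_{\mu_k\nu_k}(z_k)\big)\Big]_\bx .
\end{equation}
\end{proposition}

\begin{proof}
The case $n=0$ is \eqref{flat}. Assume the statement for $n-1$ insertions, for all metrics and coordinates. Use $z$ to identify the sphere with $\rs$. Let $g_\eps$, $w=w_\eps$ and $u$ be given by Lemma \ref{first} with $f=f_1$. Write $g_\eps=e^{\sigma_\eps(w)}|dw|^2$, and let $t_\eps$ be formed from $\sigma_\eps$ as in \eqref{newT}.

Off the support of $f_1$ we have $g_\eps=g$. There $w$ is holomorphic and $\sigma=\sigma_\eps\circ w+\ln|w'|^2$. By \eqref{schwarz},
\begin{equation}\label{transform}
\partial\bar\partial\sigma=|w'|^2(\partial\bar\partial\sigma_\eps)\circ w,\qquad t=w'^2\,t_\eps\circ w+\{w,z\},
\end{equation}
where $\{w,z\}$ is the Schwarzian derivative.

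The induction hypothesis for $(g_\eps,w)$ gives the kernel of the derivative of $F$ at $g_\eps$ in the directions $f_2,\dots,f_n$. On the supports of these tensors $dv_{g_\eps}=dv_g$. We return to the coordinate $z$, which multiplies the components $ww$, $w\bar w$, $\bar w\bar w$ by $w'^2$, $|w'|^2$, $\overline{w'}{}^2$. By \eqref{transform} the kernel becomes
\begin{equation}\label{deformed}
Z(g_\eps)^c\prod_je^{-\Delta_{\alpha_j}\sigma(x_j)}\Big[\prod_{k=2}^n\big(\sT_{\mu_k\nu_k}(z_k)+\theta_{\mu_k\nu_k}(z_k)\big)\Big]^\eps_\bx ,
\end{equation}
where $\sigma$ and $\theta$ are those of $g$ and do not depend on $\eps$. The deformed bracket is defined on words by
\[
[\caO]^\eps_\bx=\prod_j|w'(x_j)|^{2\Delta_{\alpha_j}}\,[\caO^w]_{w(\bx)},
\]
and $\caO^w$ is obtained from $\caO$ by the substitutions
\[
\sT(z)\to w'(z)^2\,\sT(w(z))+\tfrac c{12}\{w,z\},\qquad
\sTb(z)\to\overline{w'(z)}{}^2\,\sTb(w(z))+\tfrac c{12}\overline{\{w,z\}} .
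\]

At $\eps=0$ we have $w(z)=z$, $\partial_\eps w=u$ and $\partial_\eps\{w,z\}=u'''$. Therefore
\begin{align*}
\partial_\eps\big|_0[\caO]^\eps_\bx&=\sum_j\big(\Delta_{\alpha_j}u'(x_j)+u(x_j)\partial_{x_j}\big)[\caO]_\bx\\
&\quad+\sum_{k\in I}\big(2u'(z_k)+u(z_k)\partial_{z_k}\big)[\caO]_\bx+\tfrac c{12}\sum_{k\in I}u'''(z_k)[\caO_k]_\bx+\cdots,
\end{align*}
where the dots are the corresponding terms with $\bar u$, conjugated derivatives and $\sTb$. By \eqref{cauchy}, the values $u(y)$, $u'(y)$, $u'''(y)$ are the integrals of $(z_1-y)^{-1}$, $(z_1-y)^{-2}$, $6(z_1-y)^{-4}$ against $\frac1{4\pi}f_1^{zz}(z_1)\,dv_g(z_1)$. Comparing with \eqref{recursion}, we find
\[
\partial_\eps\big|_0[\caO]^\eps_\bx=\tfrac1{4\pi}\int[\sT_{\mu\nu}(z_1)\caO]_\bx\,f_1^{\mu\nu}(z_1)\,dv_g(z_1).
\]
Together with \eqref{dZ}, this shows that $4\pi\partial_\eps|_0$ acts on \eqref{deformed} by inserting the factor $\sT_{\mu\nu}(z_1)+\theta_{\mu\nu}(z_1)$ and integrating against $f_1^{\mu\nu}dv_g$. The kernel \eqref{deformed} is smooth in $\eps,z_2,\dots,z_n$ on the compact supports, so we may differentiate under the integral sign. This proves the statement for $n$.
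\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Parts (1) and (2) are Propositions \ref{correlation} and \ref{metric}.

The supports of the $f_k$ and the points $x_j$ are disjoint closed sets, so they cannot cover the connected sphere. A M\"obius map sends a point outside them to $\infty$, and then Proposition \ref{allT} applies. The kernel \eqref{answer} is smooth at distinct points of $\C$. A continuous kernel is determined by \eqref{Tdef}, as one sees by taking $f_k$ with small supports. Hence the kernels obtained in different coordinates agree as tensors, and they define one smooth kernel on the sphere. This proves (3).

Since $\theta_{zz}=-\frac c{12}t$, formulas \eqref{newT} and \eqref{answer} give
\[
\langle\prod_{k=1}^nT(z_k)\mathbf V\rangle_g=Z(g)^c\prod_je^{-\Delta_{\alpha_j}\sigma(x_j)}\,[\sT(z_1)\cdots\sT(z_n)]_\bx .
\]
Now apply \eqref{recursion}. Moving the prefactor through $\partial_{x_j}$ turns this derivative into $\partial_{x_j}+\Delta_{\alpha_j}\partial_z\sigma(x_j)$, and the result is \eqref{ward}.
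\end{proof}

\section{Appendix}

We record the geometric formulas used above. The volume measure, distance, scalar curvature and nonpositive Laplacian of $g$ are $v_g$, $d_g$, $R_g$ and $\Delta_g$. On the sphere $\int R_g\,dv_g=8\pi$. If $g=e^\sigma|dz|^2$ and $d^2z$ is Lebesgue measure, then $dv_g=e^\sigma d^2z$ and
\begin{equation}\label{curvature}
R_g\,dv_g=-4\,\partial\bar\partial\sigma\,d^2z,\qquad R_{e^\varphi g}\,dv_{e^\varphi g}=(R_g-\Delta_g\varphi)\,dv_g .
\end{equation}
Such a metric is smooth at $\infty$ when $\sigma(z)+4\ln|z|$ is a smooth function of $1/z$ there.

Complex components refer to the frames $dz,d\bar z$ and $\partial,\bar\partial$. For instance $T_{zz}=\frac14(T_{11}-T_{22}-2iT_{12})$, $g_{z\bar z}=\frac12e^\sigma$, and
\[
T_{\mu\nu}f^{\mu\nu}=T_{zz}f^{zz}+2T_{z\bar z}f^{z\bar z}+T_{\bar z\bar z}f^{\bar z\bar z}.
\]
For a real tensor $f^{\bar z\bar z}=\overline{f^{zz}}$. If $g_\eps^{\mu\nu}=g^{\mu\nu}+\eps f^{\mu\nu}$, then differentiating the inverse matrix gives
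\begin{equation}\label{gdot}
\partial_\eps\big|_0g_\eps=-\tfrac14e^{2\sigma}\big(f^{zz}d\bar z^2+2f^{z\bar z}|dz|^2+f^{\bar z\bar z}dz^2\big).
\end{equation}

Finally, let $w$ be holomorphic with $w'\ne0$, and let $\sigma=\tilde\sigma\circ w+\ln|w'|^2$. Then $\partial\sigma=w'(\partial\tilde\sigma)\circ w+w''/w'$. One more differentiation gives $\partial\bar\partial\sigma=|w'|^2(\partial\bar\partial\tilde\sigma)\circ w$ and
\begin{equation}\label{schwarz}
\partial^2\sigma-\tfrac12(\partial\sigma)^2=w'^2\big(\partial^2\tilde\sigma-\tfrac12(\partial\tilde\sigma)^2\big)\circ w+\{w,z\},\qquad
\{w,z\}=\Big(\frac{w''}{w'}\Big)'-\frac12\Big(\frac{w''}{w'}\Big)^2 .
\end{equation}

\end{document}
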